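\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{amsmath,amssymb}

\newcommand{\crn}[1]{\mathcal{#1}}
\newcommand{\Formal}{\mathrm{Formal}}
\newcommand{\Al}{\mathrm{Al}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\skp}{\mathtt{skip}}
\newcommand{\nxt}{\rightsquigarrow}

\title{Pathway decomposition equivalence of chemical reaction networks is undecidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Pathway decomposition is a notion of correctness for implementations of chemical reaction networks. It cuts the executions of an implementation into indivisible pieces and compares the reactions that these pieces carry out, called the formal basis, with a target network. Shin, Thachuk and Winfree gave a verification algorithm for this notion, which is guaranteed to terminate only when the indivisible executions have bounded width.

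We prove that the general problem is undecidable. It remains so for a fixed target with one reaction and for implementations that have at most two reactants per reaction and are promised to be tidy and regular, with at most three reactions in their formal basis. We also show that regularity and finiteness of the formal basis are undecidable, that tidiness is decidable, and that verification is complete for differences of recursively enumerable sets.
\end{abstract}

\paragraph*{Introduction}

Chemical reaction networks (CRNs), which are Petri nets under another name, serve as a programming language for molecular systems. A CRN can be compiled into DNA strand displacement reactions~\cite{SSW,Cardelli}. The outcome is again a CRN, in which each reaction of the program is spread over several steps involving new \emph{intermediate} species. Since these species may interact in unintended ways, one needs a criterion telling whether an implementation is correct from every initial state. Criteria have been based on weak bisimulation~\cite{JDW}, on serializability~\cite{LSP} and on pathway decomposition~\cite{Shin,STW}. The first and the last are used by the Nuskell compiler~\cite{Nuskell}.

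Pathway decomposition does not ask for an interpretation of the intermediate species. An execution that starts and ends without them is \emph{prime} if it is not an interleaving of two shorter such executions. The pairs of initial and final states of the prime executions form the \emph{formal basis}. An implementation is correct if its formal basis is the target network, up to trivial reactions, and if it meets two further conditions called tidiness and regularity. This definition accepts implementations that commit to a reaction gradually, which bisimulation can reject~\cite[Section 2]{STW}.

Bisimulation of CRNs is decidable~\cite{JDW}. For pathway decomposition, Shin, Thachuk and Winfree give an algorithm that is guaranteed to halt when the states visited by undecomposable executions have bounded size~\cite[Section 4.7]{STW}. This assumption fails for some very simple correct implementations. To the best of our knowledge, it has remained open whether verification is decidable without it.

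We answer this question negatively. From a two-counter machine we build a tidy and regular CRN whose formal basis is $\{A\to A,\ B\to\emptyset\}$ if the machine does not halt, and contains the single extra reaction $A+B\to A$ if it does. In particular, a formal basis cannot be computed even when it is known to be one of two given finite sets.

The classical undecidability results for Petri nets, due to Hack~\cite{Hack} and Jan\v{c}ar~\cite{Jancar}, compare two infinite-state systems from fixed initial markings. Here the specification is a finite list of reactions and the initial state is arbitrary. There is therefore no unique control token, and any number of copies of a simulation may run at once and steal each other's counters. When the machine does not halt, every one of these executions has to decompose correctly. We follow Jan\v{c}ar's pattern of a weak simulation in which cheating hands an opportunity to an opponent, who in our case is the one trying to decompose the execution. The opportunity comes from catalysts: a catalysed reaction may be attributed to any part of the execution that holds a copy of the catalyst. We arrange that a chain of catalysts can be traced back unambiguously to its origin only if the simulation next to it is faithful.

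\subsection*{Plan of the paper}

\begin{itemize}
\item Section~\ref{sec:background} recalls pathway decomposition and introduces tied reactions, our tool for producing prime pathways.
\item Section~\ref{sec:guards} describes a finite system of guards that forces any number of copies of a counter machine to run faithfully.
\item Section~\ref{sec:network} turns the guards into a reaction network and classifies its prime pathways.
\item Section~\ref{sec:decision} derives the results on verification, regularity, finiteness and tidiness. The proofs are given in the appendices.
\end{itemize}

\section{Background on pathway decomposition}\label{sec:background}

The first three definitions are those of~\cite[Section 3]{STW}. Species are either \emph{formal},  written $A,B,\dots$, or \emph{intermediate}. A \emph{state} is a finite multiset of species. We write $\Formal(S)$ for the formal part of a state $S$ and call $S$ formal if $S=\Formal(S)$. A \emph{reaction} $R\to P$ is a pair of states, and it is \emph{trivial} if $R=P$. It can occur in $S$ if $R\subseteq S$, and then leads to $S-R+P$. A \emph{CRN} is a finite nonempty set of nontrivial reactions. A \emph{target} is a CRN without intermediate species.

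\begin{definition}
A \emph{pathway} is a finite sequence $p=(r_1,\dots,r_k)$ of reactions of a CRN. Its \emph{initial state} $S_0$ is the least state from which they can occur in this order. We write $S_1,\dots,S_k$ for the states that follow and call $S_k$ the \emph{final state}. The pathway is \emph{semiformal} if $S_0$ is formal, and \emph{formal} if $S_0$ and $S_k$ are both formal.
\end{definition}

\begin{definition}
A \emph{partition} of a pathway distributes its reactions into subsequences, which need not be contiguous. A nonempty formal pathway is \emph{prime} if it has no partition into two nonempty formal pathways. The \emph{formal basis} of a CRN is the set of all pairs $S_0\to S_k$ given by its prime pathways.
\end{definition}

\begin{definition}\label{def:correct}
\begin{enumerate}
\item A CRN is \emph{tidy} if every semiformal pathway can be extended to a formal pathway by reactions without formal reactants.
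\item A formal pathway is \emph{regular} if it has a \emph{turning point}, that is, a reaction $r_j=(R\to P)$ such that $\Formal(S_i)\subseteq S_0$ for $i<j$, $\Formal(S_i)\subseteq S_k$ for $i\geq j$, and $\Formal(S_{j-1}-R)=\emptyset$. A CRN is regular if all its prime pathways are.
\item A CRN \emph{correctly implements} a target $\crn{T}$ if it is tidy and regular, and the nontrivial reactions of its formal basis are exactly those of $\crn{T}$.
\end{enumerate}
\end{definition}

Item 1 is called strong tidiness in~\cite{STW}, where it is the default notion. Item 3 says that the CRN is \emph{pathway decomposition equivalent} to $\crn{T}$.

A pathway is semiformal exactly when, after deleting all formal species, it can be executed from the empty state. It is formal exactly when this execution also ends in the empty state. So neither these properties nor primality depend on the formal reactants and products. Prefixes of semiformal pathways are semiformal, interleavings of formal pathways are formal, and every nonempty formal pathway has a partition into prime ones.

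\begin{example}\label{ex:basic}
\begin{enumerate}
\item The CRN $\{A\to i,\ i\to i+i,\ i\to\emptyset\}$, an example from~\cite{STW}, correctly implements $\{A\to\emptyset\}$. Its prime pathways visit arbitrarily large states.
\item Consider the reactions
\[
r_1: B\to g,\qquad r_2: g\to g+h,\qquad r_3: A\to y+g,\qquad r_4: h+y\to\emptyset,\qquad r_5: g\to\emptyset .
\]
The pathway $(r_1,r_2,r_5,r_3,r_4,r_5)$ is prime. The only catalyst available to $r_2$ comes from $r_1$, and $r_4$ needs products of both $r_2$ and $r_3$. In $(r_1,r_3,r_2,r_4,r_5,r_5)$ a second copy of $g$ is present when $r_2$ occurs, and the pathway splits into $(r_1,r_5)$ and $(r_3,r_2,r_4,r_5)$.
\end{enumerate}
\end{example}

The second example shows that primality can detect the \emph{absence} of a molecule. We use the following terminology for this effect.

\begin{definition}
Occurrences of reactions in a semiformal pathway are \emph{tied} if they all lie in the same part of every partition of the pathway into two semiformal pathways.
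\end{definition}

\begin{lemma}\label{lem:tied}
Let $p$ be a semiformal pathway and let $pp'$ be a formal extension of it. Any nonempty set of tied occurrences in $p$ is contained in a subsequence of $pp'$ that is a prime pathway.
\end{lemma}

\begin{lemma}\label{lem:union}
If $\crn{C}_1$ and $\crn{C}_2$ have no intermediate species in common, then the prime pathways of $\crn{C}_1\cup\crn{C}_2$ are those of $\crn{C}_1$ together with those of $\crn{C}_2$. If both are tidy, so is their union.
\end{lemma}

\section{Counter machines under guard}\label{sec:guards}

\subsection{Machines and their pools}

A \emph{machine} $M$ has a finite set $Q$ of control states, two distinct states $q_0,q_h\in Q$, and a finite set of rules $\delta=(q,\mathit{op},q')$, where $\mathit{op}$ is $\inc_i$, $\dec_i$, $\zero_i$ or $\skp$ with $i\in\{1,2\}$. A \emph{configuration} is a triple $c=(q,v_1,v_2)\in Q\times\mathbb{N}^2$. Applying $\delta$ to a configuration $c$ in state $q$ gives a configuration $\delta(c)$ in state $q'$, as usual. It is undefined if $\mathit{op}=\dec_i$ and $v_i=0$, or if $\mathit{op}=\zero_i$ and $v_i>0$. The machine \emph{halts} if a configuration in state $q_h$ is reachable from $c_0=(q_0,0,0)$. Halting is $\Sigma^0_1$-complete~\cite{Minsky}.

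We assume that no rule enters $q_0$, that no rule is a loop, and that any two states are connected by at most one rule, counting both directions. This is achieved by adding a fresh initial state and subdividing each rule twice with $\skp$ rules.

The \emph{places} of $M$ are the elements of $Q\cup\{x_1,x_2,\bot\}$, and a \emph{pool} is a finite multiset of places. A configuration $c=(q,v_1,v_2)$ is represented by the pool $[c]=q+v_1x_1+v_2x_2$. Pools evolve by the following \emph{moves} $\mu\to\mu'$:
\begin{itemize}
\item the \emph{birth} $\emptyset\to q_0$;
\item for each rule $(q,\mathit{op},q')$ a \emph{step}, which is $q\to q'+x_i$ for $\inc_i$, is $q+x_i\to q'$ for $\dec_i$, and is $q\to q'$ otherwise;
\item the \emph{drops} $y\to\bot$, for each place $y\neq\bot$, and the \emph{clearing} $\bot\to\emptyset$.
\end{itemize}
This simulation is very weak. Zero tests are ignored, births create any number of control tokens that share the counters, and any token can be dropped.

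\subsection{Guards}

A guard specifies which places may currently be occupied.

\begin{definition}\label{def:guards}
There is an initial \emph{guard} $\iota$, a guard $g_q$ for each state $q$, and a guard $g_\delta$ for each rule $\delta=(q,\mathit{op},q')$. The places that they \emph{allow} are
\[
\Al(\iota)=\emptyset,\qquad \Al(g_q)=\{q,x_1,x_2\},\qquad
\Al(g_\delta)=\begin{cases}\{q,q',x_{3-i}\}&\text{if }\mathit{op}=\zero_i,\\ \{q,q',x_1,x_2\}&\text{otherwise.}\end{cases}
\]
A pool \emph{fits} a guard $g$ if all its places are allowed by $g$. The successor relation on guards consists of $\iota\nxt g_{q_0}$ and of $g_q\nxt g_\delta\nxt g_{q'}$ for each rule $\delta=(q,\mathit{op},q')$.
\end{definition}

No guard allows $\bot$. Guards cannot count, so they cannot guarantee that there is only one control token. What they do guarantee is that all control tokens advance together, which keeps the pool a multiple of a genuine configuration between two steps.

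\begin{definition}\label{def:sound}
A pool $m$ is \emph{sound} for a guard $g$ if it fits $g$ and one of the following holds:
\begin{enumerate}
\item $m=\emptyset$;
\item $g=g_q$ and $m=a[c]$, for some $a\in\mathbb{N}$ and some reachable configuration $c$ in state $q$;
\item $g=g_\delta$ and $m=a[c]+b[\delta(c)]$, for some $a,b\in\mathbb{N}$ and some reachable configuration $c$ in the source state of $\delta$, where the second term is omitted if $\delta(c)$ is undefined.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:guards}
Let $m$ be sound for $g$.
\begin{enumerate}
\item If $g\nxt g'$ and $m$ fits $g'$, then $m$ is sound for $g'$.
\item If a move leads from $m$ to $m'$ and $m'$ fits $g$, then $m'$ is sound for $g$.
\item If $g=g_{q_h}$ and $m$ contains $q_h$, then $M$ halts.
\end{enumerate}
\end{lemma}

\section{The network of a machine}\label{sec:network}

\subsection{Shadows and keys}

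We now define a CRN $\crn{N}_M$ without formal species. Formal reactants and products will be added in Section~\ref{sec:decision}, and this will not affect primality. The species are the places, the guards, and a \emph{key} $\bar g$ for each guard $g$. For a pool $m$, we put
\[
n_g(m)=\sum_{y\notin\Al(g)}m(y),\qquad \sh(m)=\sum_g n_g(m)\,g,\qquad \key(m)=\sum_g n_g(m)\,\bar g .
\]
The multiset $\sh(m)$ is the \emph{shadow} of $m$: each token is accompanied by one copy of every guard that forbids it.

\begin{definition}\label{def:network}
The CRN $\crn{N}_M$ consists of the following reactions.
\[
\begin{array}{lll}
\text{pool:}& \mu\to\mu'+\sh(\mu')+\key(\mu)&\text{for each move }\mu\to\mu'\\
\text{join:}& g_{q_h}+q_h\to g_{q_h}+\bot+\sh(\bot)+\key(q_h)\\
\text{root:}& \emptyset\to\iota+\bar\iota\\
\text{copy:}& g\to g+g'+\bar g'&\text{for each }g\nxt g'\\
\text{erase:}& g+\bar g\to\emptyset&\text{for each guard }g
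\end{array}
\]
\end{definition}

We call pool reactions by the names of their moves. The join is the drop of $q_h$ catalysed by $g_{q_h}$. The \emph{pool} of a state is its restriction to places. A guard can only be erased together with its key, and the keys for the shadow of a token are only released when the token is consumed. Shadows therefore persist, as the next lemma makes precise.

\begin{lemma}\label{lem:balance}
Every reaction of $\crn{N}_M$ preserves the \emph{balance equations}
\[
S(g)=S(\bar g)+n_g(m)\qquad\text{for all guards }g,
\]
where $m$ is the pool of $S$. Every semiformal pathway of $\crn{N}_M$ extends to a formal one by drops, clearings and erasures.
\end{lemma}

\subsection{Faithful runs tie}

Starting from a root, copy reactions can lead a single guard along a halting run of $M$, while one control token performs that run in the pool. If the pool always fits the current guard, then this guard has no copy in any shadow. Each copy reaction then has only one possible catalyst, as in Example~\ref{ex:basic}.2.

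\begin{proposition}\label{prop:tie}
If $M$ halts, then $\crn{N}_M$ has a semiformal pathway with exactly one root, one birth and one join, in which these three occurrences are tied.
\end{proposition}

\subsection{Unfaithful runs untie}\label{sec:colouring}

For the converse we have to decompose arbitrary pathways. The idea is to attribute copy reactions to the pool whenever its shadow offers the catalyst, and to let the pool keep that catalyst for as long as possible.

We read a formal pathway from left to right and give each occurrence a \emph{colour}. The \emph{stock} of a colour is the sum of the net effects of the occurrences that have received it so far. A birth in an empty pool opens a fresh colour, called an \emph{epoch}, which is \emph{current} until the pool is empty again. Each guard that is present has one colour as its \emph{owner}, and an absent guard has no owner. The rules are as follows.
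\begin{enumerate}
\item A pool reaction or a join receives the current epoch $E$. Afterwards $E$ owns every guard in the shadow of the places that the reaction produces. If the reaction is a join and $g_{q_h}$ was owned by a colour $\kappa\neq E$ just before it, we say that $E$ \emph{borrows from} $\kappa$.
\item A root receives a fresh colour. If $\iota$ was absent, this colour becomes its owner.
\item A copy $g\to g+g'+\bar g'$ receives the owner of $g$. If $g'$ was absent, this colour becomes its owner.
\item An erasure of $g$ receives a colour other than the owner of $g$ whose stock contains $g$, if there is one. Otherwise it receives the owner of $g$.
\end{enumerate}
Owners change in no other way. Colours are ordered by age, according to the occurrence that opened them.

\begin{proposition}\label{prop:colouring}
The colouring of a formal pathway of $\crn{N}_M$ has the following properties.
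\begin{enumerate}
\item Stocks are never negative. The reactants of each occurrence are in the stock of its colour, except that a borrowing join finds $g_{q_h}$ in the stock of the colour that is borrowed from.
\item If some epoch borrows, then $M$ halts.
\item Each epoch borrows at most once, and only from an older colour.
\end{enumerate}
\end{proposition}

\subsection{Prime pathways}

Putting the two directions together gives the result on which all our reductions rest.

\begin{theorem}\label{th:primes}
Every prime pathway of $\crn{N}_M$ is of one of three types:
\begin{description}
\item[(a)] it contains exactly one root and no birth;
\item[(b)] it contains no root and at least one birth;
\item[(c)] it begins with a root, contains no other root, and contains at least one birth.
\end{description}
Types (a) and (b) always occur. Type (c) occurs if and only if $M$ halts.
\end{theorem}

The limit of one root holds whether or not $M$ halts. This is what keeps the formal basis finite below.

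\section{Decision problems}\label{sec:decision}

\subsection{Verifying an implementation}

Let $\crn{C}_M$ be obtained from $\crn{N}_M$ by replacing the root and the birth with
\[
B\to\iota+\bar\iota\qquad\text{and}\qquad A\to A+q_0+\sh(q_0),
\]
where $A$ and $B$ are distinct formal species. Every reaction of $\crn{C}_M$ has at most two reactants.

\begin{theorem}\label{th:main}
The CRN $\crn{C}_M$ is tidy and regular. Its formal basis is
\[
\begin{array}{ll}
\{A\to A,\ B\to\emptyset\}&\text{if $M$ does not halt,}\\
\{A\to A,\ B\to\emptyset,\ A+B\to A\}&\text{if $M$ halts.}
\end{array}
\]
Hence it is undecidable whether a CRN correctly implements $\{B\to\emptyset\}$, even for tidy and regular CRNs with at most two reactants per reaction and at most three reactions in their formal basis. No algorithm computes the formal bases of these CRNs.
\end{theorem}

If every formal species is required to appear in the target, Lemma~\ref{lem:union} allows us to add the reaction $A\to B$ to both the target and the implementation.

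\subsection{Regularity and finiteness}

When the root uses $B$ as a catalyst, the prime pathways of type (c) lose their turning point. This shows that the choice of target plays no role.

\begin{theorem}\label{th:regular}
Regularity is $\Pi^0_1$-complete, even for tidy CRNs with a finite formal basis. For every fixed target $\crn{T}$, it is undecidable whether a given CRN correctly implements $\crn{T}$.
\end{theorem}

When the join leaves behind a token that can merge with other such tokens, any number of faithful runs can be tied together.

\begin{theorem}\label{th:finite}
It is undecidable whether the formal basis of a CRN is finite, even for tidy and regular CRNs with one formal species and at most two reactants per reaction.
\end{theorem}

\subsection{Tidiness and the exact complexity of verification}

Tidiness is the one condition in Definition~\ref{def:correct} that does not mention prime pathways, and it can be checked without any bound on the states. We deduce this from a theorem of Jan\v{c}ar and Leroux on home-spaces~\cite{JL}.

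\begin{proposition}\label{prop:tidy}
Tidiness is decidable.
\end{proposition}

A set is a \emph{difference of r.e.\ sets} if it is the intersection of a $\Sigma^0_1$ set and a $\Pi^0_1$ set.

\begin{theorem}\label{th:complexity}
The set of pairs $(\crn{C},\crn{T})$ such that $\crn{C}$ correctly implements $\crn{T}$ is many-one complete for differences of r.e.\ sets. Hardness holds for a fixed target with three reactions. In particular, neither the correct implementations of this target nor the incorrect ones can be enumerated.
\end{theorem}

\paragraph*{Conclusion and future work}

We have shown that no algorithm verifies pathway decomposition equivalence for all CRNs, and we have determined the degree of the problem. Some restriction, such as the bound on width in~\cite{STW}, is therefore unavoidable. Promising tidiness, regularity and a finite formal basis is not enough.

Our reactions have at most two reactants, but their number of products grows with the machine, and the networks do not conserve mass. We do not know whether the problem stays undecidable with at most two products per reaction, or for mass-conserving networks. It would also be useful to know whether bounded width is itself decidable, since this would tell in advance when the existing algorithm applies.

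\begin{thebibliography}{99}

\bibitem{Nuskell}
S.~Badelt, S.~W. Shin, R.~F. Johnson, Q.~Dong, C.~Thachuk, and E.~Winfree.
A general-purpose CRN-to-DSD compiler with formal verification, optimization, and simulation capabilities.
In \emph{DNA Computing and Molecular Programming (DNA 23)}, LNCS 10467, 2017.

\bibitem{Cardelli}
L.~Cardelli.
Two-domain DNA strand displacement.
\emph{Mathematical Structures in Computer Science}, 23(2):247--271, 2013.

\bibitem{Hack}
M.~Hack.
The equality problem for vector addition systems is undecidable.
\emph{Theoretical Computer Science}, 2(1):77--95, 1976.

\bibitem{Jancar}
P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theoretical Computer Science}, 148(2):281--301, 1995.

\bibitem{JL}
P.~Jan\v{c}ar and J.~Leroux.
The semilinear home-space problem is Ackermann-complete for Petri nets.
In \emph{CONCUR 2023}, LIPIcs 279, 2023.

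\bibitem{JDW}
R.~F. Johnson, Q.~Dong, and E.~Winfree.
Verifying chemical reaction network implementations: a bisimulation approach.
\emph{Theoretical Computer Science}, 765:3--46, 2019.

\bibitem{LSP}
M.~R. Lakin, D.~Stefanovic, and A.~Phillips.
Modular verification of chemical reaction network encodings via serializability analysis.
\emph{Theoretical Computer Science}, 632:21--42, 2016.

\bibitem{Mayr}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM Journal on Computing}, 13(3):441--460, 1984.

\bibitem{Minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Shin}
S.~W. Shin.
Compiling and verifying DNA-based chemical reaction network implementations.
Master's thesis, California Institute of Technology, 2011.

\bibitem{STW}
S.~W. Shin, C.~Thachuk, and E.~Winfree.
Verifying chemical reaction network implementations: a pathway decomposition approach.
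\emph{Theoretical Computer Science}, 765:67--96, 2019. arXiv:1411.0782.

\bibitem{SSW}
D.~Soloveichik, G.~Seelig, and E.~Winfree.
DNA as a universal substrate for chemical kinetics.
\emph{Proceedings of the National Academy of Sciences}, 107(12):5393--5398, 2010.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:background}}

\begin{proof}[Proof of Lemma~\ref{lem:tied}]
Partition $pp'$ into prime pathways, and let $\pi$ be the part containing one of the tied occurrences. The remaining reactions form a formal pathway $\pi'$, possibly empty. The occurrences of $\pi$ and of $\pi'$ that lie in $p$ form prefixes of $\pi$ and $\pi'$. These prefixes are semiformal and they partition $p$. So all the tied occurrences lie in $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Split a pathway of the union into its reactions from $\crn{C}_1$ and its other reactions. The two parts have no intermediate species in common, so both are semiformal if the pathway is, and both are formal if the pathway is. For a prime pathway, one part must therefore be empty. Primality of a pathway does not depend on the ambient CRN, which gives the first claim. For the second, extend each part of a semiformal pathway to a formal one and append both extensions.
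\end{proof}

\section{Proofs for Section~\ref{sec:guards}}

\begin{proof}[Proof of Lemma~\ref{lem:guards}]
\begin{enumerate}
\item The empty pool is sound for every guard, so assume $m\neq\emptyset$. Then $g\neq\iota$. If $g=g_q$, then $g'=g_\delta$ for a rule $\delta$ with source $q$, and $m=a[c]$ has the required form with $b=0$. If $g=g_\delta$ with $\delta=(q,\mathit{op},q')$, then $g'=g_{q'}$ and $m=a[c]+b[\delta(c)]$. Since $g_{q'}$ does not allow $q$, we have $a=0$. So $m$ is a multiple of $[\delta(c)]$, and $\delta(c)$ is reachable.

\item Neither $m$ nor $m'$ contains $\bot$, so the move is a birth or a step.

For a birth, $g$ allows $q_0$. As no rule enters $q_0$, the guard is $g_{q_0}$ or some $g_\delta$ with source $q_0$, and $c_0$ is the only reachable configuration in state $q_0$. Thus $m$ has the form given in Definition~\ref{def:sound} with $c=c_0$, including when $m=\emptyset$. The birth adds $q_0=[c_0]$, which increases $a$ by one.

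For the step of a rule $\delta=(q,\mathit{op},q')$, the guard allows both $q$ and $q'$. These states are distinct and $\delta$ is the only rule connecting them, so $g=g_\delta$. We have $m=a[c]+b[\delta(c)]$ with $a\geq1$, because $m$ contains $q$. We claim that $\delta(c)$ is defined. Otherwise $m=a[c]$, where $c=(q,v_1,v_2)$, and there are two cases. If $\mathit{op}=\dec_i$ and $v_i=0$, then $m$ lacks the token $x_i$ that the step consumes. If $\mathit{op}=\zero_i$ and $v_i>0$, then $m$ does not fit $g_\delta$. Both are impossible. The step adds $[\delta(c)]-[c]$ to the pool, so $m'=(a-1)[c]+(b+1)[\delta(c)]$.

\item The pool is nonempty, so it equals $a[c]$ for a reachable configuration $c$ in state $q_h$.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs for Section~\ref{sec:network}}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
The pool reaction of a move $\mu\to\mu'$ increases $S(g)$ by $n_g(\mu')$, increases $S(\bar g)$ by $n_g(\mu)$, and changes $n_g(m)$ by $n_g(\mu')-n_g(\mu)$. The join has the same net effect as the drop of $q_h$. The other reactions leave the pool unchanged and change $S(g)$ and $S(\bar g)$ by the same amount. So the equations are preserved.

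They hold in the empty state, hence after every semiformal pathway. From there, drop every token other than $\bot$ and then clear every $\bot$. The pool is now empty, so $S(g)=S(\bar g)$ for all $g$, and erasures lead to the empty state.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tie}]
For a pool $m$ that fits a guard $g$, let
\[
\langle g,m\rangle=g+\bar g+m+\sh(m).
\]
This state contains exactly one copy of $g$, since $n_g(m)=0$. We use two kinds of phases.
\begin{itemize}
\item If $g\nxt g'$ and $m$ fits both guards, then the copy $g\to g+g'+\bar g'$ followed by an erasure of $g$ leads from $\langle g,m\rangle$ to $\langle g',m\rangle$.
\item If a move $\mu\to\mu'$ leads from $m$ to $m'$ and both pools fit $g$, then its pool reaction followed by the erasures consuming $\sh(\mu)+\key(\mu)$ leads from $\langle g,m\rangle$ to $\langle g,m'\rangle$. As $n_g(\mu)=n_g(\mu')=0$, none of these reactions involves $g$.
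\end{itemize}
Begin with a root, which gives $\langle\iota,\emptyset\rangle$, pass to $\langle g_{q_0},\emptyset\rangle$, and perform a birth to reach $\langle g_{q_0},[c_0]\rangle$. For each transition from $c$ to $\delta(c)$ in a halting run, with $\delta=(q,\mathit{op},q')$, go through
\[
\langle g_q,[c]\rangle,\qquad \langle g_\delta,[c]\rangle,\qquad \langle g_\delta,[\delta(c)]\rangle,\qquad \langle g_{q'},[\delta(c)]\rangle .
\]
Each pool here fits its guard. For $\mathit{op}=\zero_i$, this holds because the $i$th counter of $c$ is zero. When the run reaches $q_h$, finish with the join.

Consider a partition of this pathway into two semiformal pathways, each executed from the empty state. At any moment, the state of the whole is the sum of the states of the two parts. We show by induction that, in each state $\langle g,m\rangle$ above, the unique copy of $g$ is held by the part containing the root. This is true after the root. In a phase of the first kind, the copy reaction needs $g$, so it belongs to that part, which thereby obtains the unique copy of $g'$. A phase of the second kind does not involve $g$.

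Likewise, from the birth until the join there is exactly one token from $Q$. Every step consumes it and produces the next one, so it is always held by the part containing the birth. The join needs both $g_{q_h}$ and $q_h$. Hence the root, the birth and the join lie in the same part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colouring}]
We check by induction along the pathway that each occurrence finds its reactants as stated in item 1, and that the following invariants hold, where $m$ is the pool of the whole state.
\begin{description}
\item[(I1)] Every stock is nonnegative and satisfies the balance equations. All tokens of $m$ lie in the stock of the current epoch.
\item[(I2)] Every guard that is present lies in the stock of its owner.
\item[(I3)] If a guard $g$ has an owner that is not the current epoch, then $m$ is sound for $g$.
\end{description}
There is no current epoch exactly when $m=\emptyset$, and then (I3) holds trivially. By Lemma~\ref{lem:balance}, the balance equations of a stock are preserved by every reaction, so they need no further attention. The whole state is the sum of the stocks and satisfies them too. In particular, if a guard is absent, then $m$ fits it.

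\emph{Pool reactions and joins.} Let $E$ be the epoch that colours the reaction. The consumed places lie in the stock of $E$ by (I1). For a join, $g_{q_h}$ lies in the stock of its owner by (I2), and its net effect removes no guard. The guards added are added to the stock of $E$, which becomes their owner. So (I1) and (I2) are preserved.

For (I3), let $g$ be a guard whose owner after the reaction is not $E$. Then $g$ had the same owner before, so the old pool was sound for $g$. Moreover, $g$ is not in the shadow of the places produced, so $g$ allows them and the new pool fits $g$. By Lemma~\ref{lem:guards}.2, the new pool is sound for $g$. Guards owned by $E$ are only concerned by (I3) if the pool has become empty, and then there is nothing to prove.

\emph{Roots.} A root has no reactants. If its colour becomes the owner of $\iota$, then $\iota$ was absent. So $m$ fits $\iota$, which means that $m=\emptyset$, and (I3) holds.

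\emph{Copies.} The catalyst $g$ lies in the stock of its owner $\kappa$ by (I2). Suppose that $\kappa$ becomes the owner of $g'$ and is not the current epoch. Then $m$ is sound for $g$ by (I3), and $m$ fits $g'$ because $g'$ was absent. By Lemma~\ref{lem:guards}.1, $m$ is sound for $g'$.

\emph{Erasures.} Suppose first that the erasure of $g$ receives a colour $\kappa$ that is not the owner, so that the stock of $\kappa$ contains $g$. If this stock had no $\bar g$, then by balance it would contain a place not allowed by $g$. Then $\kappa$ would be the current epoch by (I1), and $m$ would not fit $g$. This contradicts (I3), since the owner of $g$ is not $\kappa$. So both reactants are available, and the stock of the owner is untouched.

Suppose instead that no stock other than the owner's contains $g$. By balance, no other stock contains $\bar g$ either. The owner therefore holds both reactants, and it also holds all the copies of $g$ that remain. In both cases the pool is unchanged and no guard acquires a new owner, so the invariants are preserved. This proves item 1.

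For item 2, just before a borrowing join the pool contains $q_h$ and the owner of $g_{q_h}$ is not the current epoch. By (I3) and Lemma~\ref{lem:guards}.3, $M$ halts.

For item 3, observe that while an epoch $E$ is current, the pool does not fit $\iota$. So $\iota$ is present and no root creates an owner. During this time, a guard can only acquire as its owner the epoch $E$ itself, or a colour that already owns some guard. Hence every owner other than $E$ was already an owner when $E$ was opened, and is older than $E$. A join produces $\bot$, whose shadow contains every guard, so just after a join $E$ is the only owner. By the same observation, it remains the only owner for as long as it is current, and it does not borrow again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:primes}]
Colour a prime pathway, and draw an edge from $E$ to $\kappa$ whenever $E$ borrows from $\kappa$. By Proposition~\ref{prop:colouring}.1, the occurrences whose colours lie in one connected component of this graph form a semiformal pathway. At the end the stocks are nonnegative and sum to the empty state, so this pathway is formal. It is nonempty, because every colour is opened by an occurrence. By primality, the graph is connected.

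By Proposition~\ref{prop:colouring}.3, each colour has at most one outgoing edge, and this edge leads to an older colour. A finite connected graph with this property has exactly one vertex without an outgoing edge, namely the oldest one. The colour opened by a root has no outgoing edge. So there is at most one root, and if there is one, it opens the oldest colour.

The first reaction of the pathway has no reactants, so it is a root or a birth, and it opens the oldest colour. This gives the three types. A pathway of type (c) has at least two colours, so some epoch borrows, and $M$ halts by Proposition~\ref{prop:colouring}.2.

It remains to show that the types occur. A root followed by an erasure of $\iota$ is a prime pathway of type (a). For type (b), extend a single birth as in Lemma~\ref{lem:balance}, and take the part containing the birth in a partition into prime pathways. If $M$ halts, then Proposition~\ref{prop:tie} and Lemmas~\ref{lem:balance} and~\ref{lem:tied} give a prime pathway containing both a root and a birth, which must be of type (c).
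\end{proof}

\section{Proofs for Section~\ref{sec:decision}}

Adding formal reactants and products to the root and the birth of $\crn{N}_M$ does not change which pathways are semiformal, formal or prime. The resulting CRN is always tidy, since the extensions in Lemma~\ref{lem:balance} use neither of these two reactions.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We go through the types of Theorem~\ref{th:primes}.
\begin{description}
\item[(a)] The initial state is $B$, the final state is $\emptyset$, and the root is a turning point.
\item[(b)] Every birth gives back the $A$ that it uses. So the formal part of every state is $A$, and any birth is a turning point.
\item[(c)] The initial state is $A+B$. The first reaction consumes $B$, and the formal part of every later state is $A$. So the final state is $A$, and any birth is a turning point.
\end{description}
Thus $\crn{C}_M$ is regular and has the stated formal basis. It correctly implements $\{B\to\emptyset\}$ if and only if $M$ does not halt, and it is computable from $M$.
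\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Whether a given pathway is prime, and whether it is regular, can be checked by exhaustive search. So regularity of a CRN is a $\Pi^0_1$ property.

Let $\crn{C}'_M$ be $\crn{C}_M$ with the root replaced by $B\to B+\iota+\bar\iota$. Along any pathway the formal part of the state is now constant. It is $B$, $A$ and $A+B$ for the types (a), (b) and (c) respectively. So the formal basis consists of at most three trivial reactions. The root is a turning point in type (a), and any birth is a turning point in type (b). Type (c) has no turning point, because no reaction has both $A$ and $B$ as reactants. Hence $\crn{C}'_M$ is regular if and only if $M$ does not halt.

A target $\crn{T}$ is tidy, and its prime pathways are its single reactions, which are regular. By Lemma~\ref{lem:union}, the CRN $\crn{T}\cup\crn{C}'_M$ is tidy and the nontrivial reactions of its formal basis are those of $\crn{T}$. It is regular, and so correctly implements $\crn{T}$, if and only if $M$ does not halt.
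\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Modify $\crn{N}_M$ as follows. Replace the root by $B\to\iota+\bar\iota$, add a new intermediate species $\ell$ to the products of the join, and add the reactions $\ell+\ell\to\ell$ and $\ell\to\emptyset$. The resulting CRN is tidy, by Lemma~\ref{lem:balance} and the last reaction. A formal pathway with $k$ roots has initial state $kB$ and final state $\emptyset$. Its last root is a turning point, and if $k=0$ then any of its reactions is one. So the CRN is regular.

Suppose that $M$ does not halt, and consider a prime pathway that contains a root. Deleting $\ell$ and the two new reactions leaves a formal pathway of $\crn{N}_M$, which we colour. By Proposition~\ref{prop:colouring}, nothing is borrowed, so each colour forms a formal pathway of $\crn{N}_M$. The colour of the chosen root contains no join, and so it is a formal pathway of the modified CRN as well. Its complement is also formal, since it consists of the other colours, which include all the joins, and of all the reactions that consume $\ell$. By primality the complement is empty, and the pathway has only one root. The formal basis is therefore contained in $\{\emptyset\to\emptyset,\ B\to\emptyset\}$.

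Suppose that $M$ halts. Let $w$ be the pathway constructed for Proposition~\ref{prop:tie}, followed by its extension from Lemma~\ref{lem:balance}. In the modified CRN, $w$ leads from $B$ to $\ell$. For $k\geq1$, let $w_k$ consist of $k$ consecutive copies of $w$, where each copy after the first is followed by $\ell+\ell\to\ell$.

Consider a partition of $w_k$ into two semiformal pathways. Each copy of $w$ starts with no intermediate species other than $\ell$, and it consumes no $\ell$. The proof of Proposition~\ref{prop:tie} therefore applies to it, and shows that its root lies in the same part as the join that produces its $\ell$. Whenever $\ell+\ell\to\ell$ occurs, exactly two copies of $\ell$ are present, so one part holds both of them and then holds the product. By induction on the copies of $w$, all $k$ roots lie in the same part.

The roots of $w_k$ are thus tied, and appending $\ell\to\emptyset$ makes $w_k$ formal. By Lemma~\ref{lem:tied}, there is a prime pathway with exactly $k$ roots. So the formal basis contains $kB\to\emptyset$ for every $k\geq1$.
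\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tidy}]
In a Petri net, a set $H$ of markings is a \emph{home-space} for a set $X$ if every marking reachable from $X$ can reach $H$. We use two known results.
\begin{itemize}
\item Given a Petri net and a linear set $H$, one can compute a semilinear set $D$ such that, for every set $X$, the set $H$ fails to be a home-space for $X$ if and only if $D$ is reachable from $X$~\cite{JL}.
\item It is decidable whether a given semilinear set is reachable from a given marking. This follows from the decidability of reachability~\cite{Mayr}: for each linear component, add a final phase to the net that subtracts the periods and the base, and ask for the empty marking.
\end{itemize}
Given a CRN, let $N$ be the Petri net obtained by deleting the formal species from all its reactions. Let $N'$ be the subnet, on the same places, given by the reactions without formal reactants. Let $X$ be the set of markings reachable in $N$ from the empty marking $0$. The CRN is tidy if and only if every marking of $X$ can reach $0$ in $N'$.

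The set $X$ is closed under the transitions of $N'$. So this condition says that the linear set $\{0\}$ is a home-space for $X$ in $N'$. Compute the set $D$ for $N'$ and $\{0\}$. Using the closure of $X$ once more, the CRN is tidy if and only if $D\cap X=\emptyset$. This says that $D$ is not reachable from $0$ in $N$, which is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
A CRN $\crn{C}$ correctly implements $\crn{T}$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\crn{C}$ is tidy. This is decidable by Proposition~\ref{prop:tidy}.
\item Every prime pathway of $\crn{C}$ is regular and gives a reaction that is trivial or belongs to $\crn{T}$. This is a $\Pi^0_1$ condition.
\item Each of the finitely many reactions of $\crn{T}$ is given by some prime pathway. This is a $\Sigma^0_1$ condition.
\end{enumerate}
So the problem is a difference of r.e.\ sets.

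Since halting is $\Sigma^0_1$-complete, the set of pairs $(M_1,M_2)$ such that $M_1$ halts and $M_2$ does not is complete for such differences. Given a pair, take the union of $\crn{C}_{M_1}$ with a copy of $\crn{C}_{M_2}$ in which all species are renamed apart, with formal species $A'$ and $B'$. By Theorem~\ref{th:main} and Lemma~\ref{lem:union}, this CRN correctly implements
\[
\{B\to\emptyset,\ A+B\to A,\ B'\to\emptyset\}
\]
if and only if $M_1$ halts and $M_2$ does not.
\end{proof}

\end{document}
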